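\documentclass[twoside,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmRT}{Ramsey's Theorem}
\newtheorem*{thmRRT}{Rainbow Ramsey Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{\upharpoonright}
\newcommand{\RCA}{\operatorname{RCA}_0}
\newcommand{\ACA}{\operatorname{ACA}_0}
\newcommand{\WKL}{\operatorname{WKL}_0}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\RRT}{\operatorname{RRT}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Rainbow Ramsey Theorem for Triples]{A Direct Proof That the Rainbow Ramsey Theorem for Triples Does Not Imply Arithmetical Comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

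\begin{abstract}
We give a short proof of Wang's theorem that $\RCA + \RRT^3_2 \not\vdash \ACA$. A cone-avoiding rainbow for a computable bounded coloring of triples is built by one Mathias construction, from Seetapun's theorem and the Jockusch--Soare basis theorem alone. The construction needs no randomness, cohesive sets, thin set theorems or colorings of arbitrary complexity. Cone avoidance for arbitrary bounded colorings of pairs, on which the original proof rests, comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The effective study of Ramsey's theorem goes back to Specker \cite{Specker}, who found that the theorem fails when only computable sets are allowed. Write $[X]^n$ for the collection of subsets of $X$ of size $n$, and call $X$ \emph{homogeneous} for a function $c$ on $[\omega]^n$ if $c$ takes a single value on $[X]^n$.

\begin{thmRT}
$(\RT^n_k)$ Every $c: [\omega]^n \to k$ has an infinite homogeneous set.
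\end{thmRT}

Over the base system $\RCA$, the work of Jockusch \cite{Jockusch} makes $\RT^3_2$ equivalent to the Arithmetical Comprehension Axiom $\ACA$. Pairs behave differently. Seetapun \cite{SS} showed that a computable coloring of pairs cannot code a non-computable set into all of its infinite homogeneous sets, and hence that $\RT^2_2 \not\vdash \ACA$.

Csima and Mileti \cite{CM} began the corresponding analysis for colorings that use each color only a few times.

\begin{definition}
A coloring $f: [\omega]^n \to \omega$ is \emph{$b$-bounded} if it takes no value more than $b$ times. A finite or infinite set $X$ is an \emph{$f$-rainbow} if distinct members of $[X]^n$ receive distinct colors.
\end{definition}

\begin{thmRRT}
$(\RRT^n_b)$ Every $b$-bounded coloring of $[\omega]^n$ has an infinite rainbow.
\end{thmRRT}

An argument of Galvin derives $\RRT^n_b$ from $\RT^n_b$ (see \cite{CM}). Wang \cite{Wang13} proved that the converse fails for triples, because $\RRT^3_2 \not\vdash \ACA$. He uses a cohesive set to turn a coloring of triples into a limit coloring of pairs. The limit need not be computable, so the main part of his proof establishes \emph{strong} cone avoidance for pairs, that is, cone avoidance for colorings of arbitrary complexity. This takes two applications of algorithmic randomness, density estimates for trees of finite rainbows, and the strong cone avoidance of the pigeonhole principle \cite{DJ}.

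The later proofs known to us establish more, and they too pass through non-computable colorings. In \cite{WangCoh}, Wang uses the same reduction to pairs to get $\RRT^3_2 \not\vdash \WKL$. In \cite{Wang14}, he treats all exponents: one induction gives strong cone avoidance for the achromatic Ramsey (or thin set) theorem, a second gives it for the free set theorem, and rainbows are then obtained from free sets. Patey \cite{Patey} recovers the free set result from a general criterion, which is built on the thin set theorems of Cholak and Patey \cite{CP}. Carlucci, Gjetaj, Le Hou\'erou and Levy Patey \cite{CGLL} use the thin set and free set results to obtain cone-avoiding rainbows for colorings of the Schreier barrier.

Here we work with the computable coloring of triples throughout. Suppose that we wish to add a finite block to a finite rainbow. Repeated colors inside the enlarged finite set can be detected computably, so the danger lies in triples that also use points to be chosen later. A triple that meets both the block and the later points has at most \emph{two} points in each part. Ramsey's theorem for pairs can therefore be applied on both sides, and this is all the proof needs.

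In \S\ref{sect:free}, we prove a lemma on finite free sets, which selects the blocks. In \S\ref{sect:triples}, we prove Wang's theorem (Theorem \ref{thm:main}). These two sections make up the whole proof. In \S\ref{sect:pairs}, we deduce strong cone avoidance for pairs, which reverses the order of \cite{Wang13}. We end with a question in \S\ref{sect:q}.

Several ingredients are borrowed. The use of a $\Pi^0_1$ class of colorings in place of an unknown coloring is Seetapun's, and the first half of the proof of Lemma \ref{lem:free} follows the form it takes in \cite[\S 3.2]{Wang14}. The second half uses the graph coloring argument of de Bruijn and Erd\H{o}s \cite{dBE}. That homogeneous sets yield free sets is due to Cholak, Giusto, Hirst and Jockusch \cite{CGHJ}. That free sets yield rainbows is \cite[Theorem 4.2]{Wang14}, and set-valued colorings serve this purpose in \cite[\S 6]{CGLL}. Our forcing conditions are a rainbow analogue of those used to build free sets. The contribution of this paper is the extension step, Lemma \ref{lem:ext}, which makes the passage to a limit coloring unnecessary.

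We fix some notation. The letters $\sigma, \tau, \rho$ denote finite subsets of $\omega$, and $\sigma < X$ means that every element of $\sigma$ is below every element of $X$. We write $\Phi_e(Z \oplus \rho; n) \downarrow$ only if the computation halts and each number about which it queries $\rho$ is bounded by an element of $\rho$. Such a computation remains valid for every set having $\rho$ as an initial segment. The $\omega$-models of $\RCA$ are identified with Turing ideals; see \cite{Simpson} for background.

The construction uses the following two classical theorems.

\begin{theorem}[Jockusch and Soare \cite{JS}]\label{thm:JS}
If $W \not\leq_T Z$ and $k$ is finite, then every non-empty $\Pi^0_1(Z)$ subclass of $k^\omega$ has a member $c$ with $W \not\leq_T Z \oplus c$.
\end{theorem}

\begin{theorem}[Seetapun \cite{SS}]\label{thm:S}
If $W \not\leq_T Z$, $k$ is finite, and $Z$ computes an infinite set $X$ and a coloring $c: [X]^2 \to k$, then $c$ has an infinite homogeneous set $Y \subseteq X$ with $W \not\leq_T Z \oplus Y$.
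\end{theorem}

Theorem \ref{thm:S} is usually stated for $X = \omega$ and $k = 2$. The form above follows by enumerating $X$ in increasing order and applying that case at most $k-1$ times. Both theorems are among the preliminaries of \cite{Wang13}. Merely iterating them does not give rainbows for triples: $\WKL + \RT^2_2$ has an $\omega$-model of low$_2$ sets \cite{CJS}, while some computable $2$-bounded coloring of triples has no infinite $\Sigma^0_3$ rainbow \cite{CM}.

\section{Free Sets for Colorings of Pairs}\label{sect:free}

Fix $W \not\leq_T Z$, and call a set $X$ \emph{cone-avoiding} if $W \not\leq_T Z \oplus X$.

\begin{definition}
A family $\D$ of finite sets, closed under finite supersets, is \emph{large in $X$} if every infinite cone-avoiding subset of $X$ includes a member of $\D$.

If $g$ assigns a set $g(p) \subseteq A$ to each $p \in [A]^2$, then $E \subseteq A$ is \emph{$g$-free} if $g(p) \cap E \subseteq p$ for all $p \in [E]^2$.
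\end{definition}

The point of the next lemma is that $A$ is chosen before $g$ is known.

\begin{lemma}\label{lem:free}
Let $X$ be infinite and cone-avoiding, let $\D$ be $Z$-c.e.\ and large in $X$, and let $m \in \omega$. Then there is a finite $A \subseteq X$ such that every $g: [A]^2 \to [A]^{\leq m}$ has a free set $E \in \D$ with $|E| \geq 3$.
\end{lemma}

\begin{proof}
Let $k = 2m+1$ and $\D^* = \{E \in \D: E \subseteq X \text{ and } |E| \geq 3\}$. We claim that every $c: [\omega]^2 \to k$ has a homogeneous set in $\D^*$. The counterexamples form a $\Pi^0_1(Z \oplus X)$ class. If there is one, then by Theorem \ref{thm:JS} there is one with $W \not\leq_T Z \oplus X \oplus c$. By Theorem \ref{thm:S}, this $c$ has an infinite cone-avoiding homogeneous set $Y \subseteq X$. But $Y$ includes a member of $\D$, and hence one of $\D^*$, a contradiction. By the claim and compactness, there is a finite $A \subseteq X$ such that every $c: [A]^2 \to k$ has a homogeneous set $E \subseteq A$ in $\D^*$.

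Now let $g: [A]^2 \to [A]^{\leq m}$. Form a graph on $[A]^2$ by joining each $p$ to $\{x, \min p\}$ for every $x \in g(p) - p$. Any $n > 0$ vertices span at most $mn$ edges, so one of them has at most $2m$ neighbors among the others. Removing such a vertex and arguing by induction, we get $c: [A]^2 \to k$ which gives adjacent vertices different colors. Let $E \subseteq A$ be a $c$-homogeneous member of $\D^*$. No two pairs from $E$ are adjacent, so $E$ is $g$-free.
\end{proof}

\section{Rainbows for Colorings of Triples}\label{sect:triples}

We now turn to the main theorem.

\begin{theorem}[Wang \cite{Wang13}]\label{thm:main}
$\RCA + \RRT^3_2 \not\vdash \ACA$. Consequently $\RRT^3_2$ is strictly weaker than $\RT^3_2$ over $\RCA$.
\end{theorem}

The model is obtained by iterating the following lemma.

\begin{lemma}\label{lem:cone}
Let $W \not\leq_T Z$, and let $f: [\omega]^3 \to \omega$ be $Z$-computable and $b$-bounded for some $b$. Then $f$ has an infinite rainbow $G$ with $W \not\leq_T Z \oplus G$.
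\end{lemma}

Fix such $W$, $Z$, $f$ and $b$. Until the lemma is proved, all rainbows are $f$-rainbows.

\begin{definition}
A \emph{condition} is a pair $(\sigma, X)$ such that $X$ is infinite and cone-avoiding, $\sigma < X$, and
\begin{equation}\label{eq:cond}
    f(s) \neq f(t) \quad \text{for all distinct } s, t \in [\sigma \cup X]^3 \text{ with } s \cap X = t \cap X.
\end{equation}
A condition $(\tau, Y)$ \emph{extends} $(\sigma, X)$ if $\sigma \subseteq \tau \subseteq \sigma \cup X$ and $Y \subseteq X$.
\end{definition}

So two triples of the same color are not allowed to differ only inside $\sigma$. In particular, $\sigma$ is a rainbow. The pair $(\emptyset, \omega)$ is a condition, and shrinking $X$ to an infinite cone-avoiding subset turns a condition into a condition.

To lengthen $\sigma$, we make three choices in order:
\begin{enumerate}
    \item a finite set $A$ of possible new points, by Lemma \ref{lem:free};
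    \item an infinite set $Y$ all of whose pairs look alike from $\sigma \cup A$, by Seetapun's theorem;
    \item a block $E \subseteq A$ that is compatible with one pair from $Y$, and therefore with all of them.
\end{enumerate}

\begin{lemma}\label{lem:ext}
Let $(\sigma, X)$ be a condition, and let $\D$ be $Z$-c.e.\ and large in $X$. Then there are $E, Y \subseteq X$ such that $E \in \D$ and $(\tau, Y)$ is a condition for every rainbow $\tau$ with $\sigma \subseteq \tau \subseteq \sigma \cup E$.
\end{lemma}

\begin{proof}
Take $A \subseteq X$ from Lemma \ref{lem:free} with $m = 3b\binom{|\sigma|+4}{3}$. For each pair $q \subseteq X$ with $A < q$, list $\sigma \cup A \cup q$ in increasing order, and record which triples of positions in the list have equal $f$-colors. This record is a $Z \oplus X$-computable coloring of the pairs $q$ with finitely many colors. By Theorem \ref{thm:S}, it has an infinite cone-avoiding homogeneous set $Y \subseteq X$ with $A < Y$.

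Fix one $q \in [Y]^2$. For $p \in [A]^2$, let
$$
    g(p) = A \cap \bigcup \big\{t \in [\omega]^3: f(t) = f(s) \text{ for some } s \in [\sigma \cup p \cup q]^3\big\}.
$$
There are $\binom{|\sigma|+4}{3}$ choices of $s$ and at most $b$ choices of $t$ for each, so $|g(p)| \leq m$. By the choice of $A$, there is a $g$-free $E \subseteq A$ with $E \in \D$ and $|E| \geq 3$.

Let $\tau$ be a rainbow with $\sigma \subseteq \tau \subseteq \sigma \cup E$, and suppose that \eqref{eq:cond} fails for $(\tau, Y)$. Then there are distinct $s, t \in [\tau \cup Y]^3$ with $f(s) = f(t)$ and $s \cap Y = t \cap Y$. This common part is non-empty since $\tau$ is a rainbow, and it lies in some pair $q' \in [Y]^2$ since $s \neq t$. By homogeneity, the increasing bijection from $\sigma \cup A \cup q'$ to $\sigma \cup A \cup q$ preserves equality of colors. So we may assume that $q' = q$.

By \eqref{eq:cond} for $(\sigma, X)$, the triples $s$ and $t$ differ on $X$, and hence on $E$. By symmetry, assume that there is $x \in E \cap (t - s)$. As $s$ meets $Y$, we have $|s \cap E| \leq 2$. As $|E| \geq 3$, there is a pair $p$ with $s \cap E \subseteq p \subseteq E - \{x\}$. Now $s \subseteq \sigma \cup p \cup q$, so $x \in g(p)$. This contradicts the freeness of $E$.
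\end{proof}

The rest is the usual splitting argument.

\begin{lemma}\label{lem:dense}
Let $(\sigma, X)$ be a condition.
\begin{enumerate}
    \item It has an extension $(\tau, Y)$ with $|\tau| > |\sigma|$.
    \item For each $e$, it has an extension $(\tau, Y)$ such that $\Phi_e(Z \oplus G) \neq W$ for every infinite rainbow $G$ with $\tau \subseteq G \subseteq \tau \cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x \in X$ and two distinct triples from $\sigma \cup \{x\}$ have the same color. By \eqref{eq:cond}, exactly one of them contains $x$, so $x$ belongs to a triple with color in $f([\sigma]^3)$. There are only finitely many such $x$. Hence the $Z$-computable family
$$
    \D = \{E \text{ finite}: \sigma \cup \{x\} \text{ is a rainbow for some } x \in E - \sigma\}
$$
is large in $X$. Apply Lemma \ref{lem:ext}.

(2) Let $\D$ consist of the finite sets $E$ for which there are $n$ and rainbows $\rho_0, \rho_1$ with $\sigma \subseteq \rho_i \subseteq \sigma \cup E$ and
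$$
    \Phi_e(Z \oplus \rho_0; n) \downarrow \ \neq \Phi_e(Z \oplus \rho_1; n) \downarrow.
$$
This family is closed under finite supersets, and it is $Z$-c.e.\ because $f \leq_T Z$.

\emph{Case 1:} $\D$ is large in $X$. Take $E$ and $Y$ from Lemma \ref{lem:ext}, and let $n, \rho_0, \rho_1$ witness $E \in \D$. For some $i$ we have $\Phi_e(Z \oplus \rho_i; n) \neq W(n)$, and $(\rho_i, Y)$ is the required extension.

\emph{Case 2:} Some infinite cone-avoiding $Y \subseteq X$ includes no member of $\D$. We show that $(\sigma, Y)$ works. Suppose that $\Phi_e(Z \oplus G) = W$ for an infinite rainbow $G$ with $\sigma \subseteq G \subseteq \sigma \cup Y$. Given $n$, search for a finite rainbow $\rho$ with $\sigma \subseteq \rho \subseteq \sigma \cup Y$ and $\Phi_e(Z \oplus \rho; n) \downarrow$. A long enough initial segment of $G$ is such a $\rho$, with output $W(n)$. By the choice of $Y$, all such $\rho$ give the same output. So $W \leq_T Z \oplus Y$, a contradiction.
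\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Let $(\sigma_0, X_0) = (\emptyset, \omega)$, and obtain $(\sigma_{e+1}, X_{e+1})$ from $(\sigma_e, X_e)$ by applying part (1) of Lemma \ref{lem:dense} and then part (2) for $e$. The set $G = \bigcup_e \sigma_e$ is an infinite rainbow, and $\sigma_e \subseteq G \subseteq \sigma_e \cup X_e$ for all $e$. Thus $\Phi_e(Z \oplus G) \neq W$ for all $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be non-computable and let $Z_0 = \emptyset$. Given $Z_n$ with $W \not\leq_T Z_n$, choose a $Z_n$-computable bounded coloring of triples, take a rainbow $G_n$ for it from Lemma \ref{lem:cone}, and put $Z_{n+1} = Z_n \oplus G_n$. Dovetail the choices so that every bounded coloring of triples computable in some $Z_n$ is eventually chosen. The Turing ideal generated by the sets $Z_n$ omits $W$, and it is an $\omega$-model of $\RCA$ and of $\RRT^3_b$ for all $b$. For $W = \emptyset'$, it is not a model of $\ACA$. The second assertion follows because $\RT^3_2$ implies both $\RRT^3_2$ and $\ACA$.
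\end{proof}

Applications of Theorems \ref{thm:JS} and \ref{thm:S} can be inserted between the stages of this construction, which recovers \cite[Corollary 3.4]{Wang13} as well.

\begin{corollary}
Every non-computable set is omitted by some $\omega$-model of $\WKL + \RT^2_2 + \forall b\, \RRT^3_b$. In particular, this theory does not prove $\ACA$.
\end{corollary}

\section{Rainbows for Colorings of Pairs}\label{sect:pairs}

Strong cone avoidance for pairs \cite[Theorem 2.1]{Wang13} played no part above. It follows from Lemma \ref{lem:cone} by jump inversion in the style of Friedberg, a device used for the pigeonhole principle in \cite[Corollary 1.4]{Wang13}; compare also \cite[Theorem 1.5]{CP}.

\begin{corollary}
Let $W \not\leq_T Z$, and let $f: [\omega]^2 \to \omega$ be a $b$-bounded coloring of any complexity. Then $f$ has an infinite rainbow $G$ with $W \not\leq_T Z \oplus G$.
\end{corollary}

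\begin{proof}
Identify $z$ with $\{0, \ldots, z-1\}$. We build by finite extensions a sequence $F = (f_z: z \in \omega)$ of $b$-bounded colorings $f_z: [z]^2 \to \omega$, such that $f_z$ converges pointwise to $f$ and $W \not\leq_T Z \oplus F$.

At stage $e$, at least $e$ terms have been defined. Call a finite extension \emph{permitted} if each new term is $b$-bounded and agrees with $f$ on $[e]^2$. Only finitely many values of $f$ are involved, so the permitted extensions form a computable set. If two of them give different values to $\Phi_e(Z \oplus F; n)$ for some $n$, adopt one whose value is not $W(n)$. In any case, end the stage by appending $f \uh [z]^2$ for the next index $z$.

Every sufficiently long initial segment of $F$ is permitted at stage $e$. So if there was no disagreement at that stage and $\Phi_e(Z \oplus F)$ is total, then $Z$ computes it by searching through the permitted extensions. Either way $\Phi_e(Z \oplus F) \neq W$.

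For $x < y < z$, let $h(x,y,z) = \langle f_z(x,y), z \rangle$. This coloring is $b$-bounded and $F$-computable, so Lemma \ref{lem:cone} gives an infinite $h$-rainbow $G$ with $W \not\leq_T Z \oplus F \oplus G$. If $p, p' \in [G]^2$ and $f(p) = f(p')$, then $h(p \cup \{z\}) = h(p' \cup \{z\})$ for all large $z \in G$, and so $p = p'$. Hence $G$ is an $f$-rainbow.
\end{proof}

\section{A Question}\label{sect:q}

The proof above is specific to triples. For quadruples, the record used in Lemma \ref{lem:ext} would be a finite coloring of triples, and such a coloring need not have an infinite cone-avoiding homogeneous set. Cone avoidance does hold for every $\RRT^n_2$ by \cite{Wang14}, so what remains is a matter of method.

\begin{question}
Is there a comparably short proof of $\RCA + \RRT^4_2 \not\vdash \ACA$ that does not pass through the achromatic Ramsey theorem?
\end{question}

\end{document}
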